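\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\mod{\operatorname{\mathsf{mod}}}
\def\ext{\operatorname{\mathsf{ext}}}
\def\m{\mathfrak m}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\begin{document}
\setlength{\baselineskip}{15pt}
\title[The extension closure of $R/(x)$]{Why does the extension closure of $R/(x)$ miss the residue field?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13C60}
\thanks{{\em Key words and phrases.} extension-closed subcategory, extension closure, $\m$-full submodule}
\begin{abstract}
Let $(R,\m,k)$ be a commutative Noetherian local ring, and suppose that two members $x,y$ of a minimal generating set of $\m$ have product zero.
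A theorem of Takahashi says that $k$ cannot be built from $R/(x)$ by extensions and direct summands.
We give a short elementary proof, by showing that multiplication by $y$ embeds $M/\m M$ in $\m M/\m^2M$ for every module $M$ that can be so built.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring, and write $\mod R$ for its category of finitely generated modules.
Three subcategories of $\mod R$ are always closed under extensions and direct summands: the zero subcategory, the subcategory of free modules, and $\mod R$ itself.
Any other subcategory with these two closure properties is said to be {\em nontrivial}.

Takahashi \cite{T} conjectured that the Artinian hypersurfaces are the only local rings without a nontrivial extension-closed subcategory.
His main result is the theorem below \cite[Theorem 2.6]{T}, which he used to confirm the conjecture for stretched Artinian Gorenstein rings.

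\begin{thm*}[Takahashi]
Suppose that $x,y$ extend to a minimal generating set of $\m$ and that $xy=0$.
Then the smallest extension-closed subcategory of $\mod R$ containing $R/(x)$ does not contain $k$, and it is nontrivial.
\end{thm*}

The proof in \cite{T} first describes this subcategory through modules filtered by $R/(x)$, and constructs triangular presentation matrices for them.
A double induction shows that the entries of these matrices lie in $\m$.
After column operations, a comparison of Betti numbers over $R$ and over a quotient ring rules out $k$ as a direct summand.
Extension closures have since been studied in \cite[Section 5]{IMST} and \cite{IT}, but we know of no other proof of the theorem.

In this paper we replace that argument with one computation on elements.
Consider the following condition on a module $M$:
\begin{equation}\tag{$*$}\label{star}
\text{if $v\in M$ and $yv\in\m^2M$, then $v\in\m M$.}
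\end{equation}
It visibly passes to direct summands and fails for $k$.
We check that it passes from a submodule $L$ to $M$ whenever $M/L\cong R/(x)$, and the theorem follows formally.
No presentations, Betti numbers or changes of rings are needed, and no result is quoted.
The conclusion is also a little stronger: every nonzero module annihilated by $y$ is excluded.

Condition \eqref{star} is an instance of a known notion.
It says that $\m M$ is an {\em $\m$-full} submodule of $M$ with respect to $y$, in the sense of Asadollahi and Puthenpurakal \cite[Definition 2.1]{AP}; for ideals the notion is due to Rees and was developed by Watanabe \cite{W}.
The step in which we compare coefficients of $x$ and $y$ modulo $\m^2$ comes from Takahashi's proof, where it is applied to matrix entries.
What is new is the choice of \eqref{star} as the property to carry through the extensions.

\section*{Convention}

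In what follows, $(R,\m,k)$ is a commutative Noetherian local ring, and a module means a finitely generated $R$-module.
Subcategories of $\mod R$ are nonempty, full and closed under isomorphisms.

\section{A formal observation}

We use the terminology of \cite{T}.

\begin{dfn}
A subcategory $\X$ of $\mod R$ is {\em extension-closed} if it contains all direct summands of its objects, and contains a module $N$ as soon as it contains $N'$ and $N/N'$ for some submodule $N'$ of $N$.
The {\em extension closure} $\ext X$ of a module $X$ is the intersection of all extension-closed subcategories containing $X$.
\end{dfn}

To prove that all modules in $\ext X$ have a given property, only extensions with quotient $X$ have to be examined.
This is a routine d\'evissage, which takes the place of \cite[Proposition 2.4]{T}.

\begin{lem}\label{formal}
Let $\Y$ be a subcategory of $\mod R$ closed under direct summands, and let $X$ be a module.
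Suppose that for all modules $L\subseteq M$ with $L\in\Y$ and $M/L\cong X$ one has $M\in\Y$.
Then $\ext X\subseteq\Y$.
\end{lem}

\begin{proof}
Let $\X$ consist of all modules that have the property assumed of $X$.
Then $X\in\X$, and taking $L=0$ gives $\X\subseteq\Y$.
So it suffices to show that $\X$ is extension-closed.
Let $L\subseteq M$ be modules with $L\in\Y$, and put $N=M/L$.

If $N\oplus N'\in\X$ for some $N'$, then $(M\oplus N')/(L\oplus0)\cong N\oplus N'$ gives $M\oplus N'\in\Y$, and so $M\in\Y$.
Thus $\X$ is closed under direct summands.

If $N$ has a submodule $M'/L$ such that $M'/L$ and $M/M'$ are in $\X$, then we get first $M'\in\Y$ and then $M\in\Y$.
Thus $\X$ is closed under extensions.
\end{proof}

\section{Main result}

We now prove Takahashi's theorem, in the following more precise form.

\begin{thm}\label{main}
Suppose that $x,y$ extend to a minimal generating set of $\m$ and that $xy=0$.
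Then every module in $\ext(R/(x))$ satisfies \eqref{star}.
Consequently, $\ext(R/(x))$ contains no nonzero module annihilated by $y$.
In particular, it does not contain $k$, and it is a nontrivial extension-closed subcategory of $\mod R$.
\end{thm}

\begin{proof}
Let $\Y$ be the subcategory of modules satisfying \eqref{star}.
It contains $0$, and it is closed under direct summands because \eqref{star} is checked componentwise on a direct sum.
By Lemma \ref{formal}, for the first assertion we need only show that $M\in\Y$ whenever $L\subseteq M$, $L\in\Y$ and $M/L\cong R/(x)$.

Lift $\overline1\in R/(x)$ to $u\in M$, so that $M=L+Ru$ and $(L:_Ru)=(x)$.
The element $xu$ lies in $L$ and is killed by $y$.
Hence \eqref{star} for $L$ gives
$$
xu\in\m L.
$$
Now let $v\in M$ satisfy $yv\in\m^2M=\m^2L+\m^2u$, and write
$$
v=l+au,\qquad yv=l'+bu\qquad(l\in L,\ a\in R,\ l'\in\m^2L,\ b\in\m^2).
$$
Then $(b-ay)u=yl-l'\in L$, so $b-ay=cx$ for some $c\in R$.
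Since $ay+cx=b\in\m^2$ and the classes of $x,y$ in $\m/\m^2$ are linearly independent over $k$, both $a$ and $c$ lie in $\m$.
Therefore
$$
yl=l'+c(xu)\in\m^2L.
$$
Using \eqref{star} for $L$ again, we get $l\in\m L$.
Hence $v=l+au\in\m M$, and the first assertion is proved.

If $M$ satisfies \eqref{star} and $yM=0$, then $M=\m M$, and $M=0$ by Nakayama's lemma.
In particular, $k\notin\ext(R/(x))$, so that $\ext(R/(x))\ne\mod R$.
Finally, as $0\ne x\in\m$, the module $R/(x)$ is neither zero nor free.
Thus $\ext(R/(x))$ is nontrivial.
\end{proof}

We close with an example showing that the subcategory $\Y$ used above need not itself be closed under extensions.
This is why the proof goes through Lemma \ref{formal}.

\begin{ex}
Let $R=k[[x,y]]/(xy)$ with $k$ a field, and set $S=R/(x)=k[[y]]$.
The maps $\overline a\mapsto(\overline a,\overline{ya})$ and $(\overline a,\overline b)\mapsto\overline{ya-b}$ give the familiar exact sequence
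$$
0\to S/(y^2)\to S/(y)\oplus S/(y^3)\to S/(y^2)\to0.
$$
Its end terms satisfy \eqref{star}.
Its middle term does not, since it has $S/(y)=k$ as a direct summand.
\end{ex}

\end{document}
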